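\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\ii}{{\mathfrak i}}
\newcommand{\jj}{{\mathfrak j}}
\newcommand{\sm}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bf Linking diagrams, base change and\\ the $K(\pi,1)$-property of rings of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

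\begin{quote}
\footnotesize {\it Abstract:} Let $p$ be an odd prime number. Schmidt proved that $\cd G_S(\Q)(p)=2$ if the linking diagram of $S$ contains a non-singular circuit which can be reached from every vertex. We extend this criterion to number fields $K$ which need not be Galois over $\Q$, nor contained in a $p$-extension of $\Q$, and we allow primes ramified in $K$ to replace primes of $S$. In particular, $S$ may be empty. It follows that, for every number field $F$ and almost all integers $n$, the full ring of integers of $F(\sqrt[p]{n})$ is a $K(\pi,1)$ for $p$. The Galois group of its $p$-class field tower has cohomological dimension $3$ if $\mu_p\subset F$, and $2$ otherwise.
\end{quote}

\section{Introduction}

Throughout, $p$ is an odd prime number. For a number field $K$ and a finite set $S$ of prime numbers, let $K_S(p)$ be the maximal $p$-extension of $K$ unramified outside $S$, with Galois group $G_S(K)(p)$. Put $X_K=\Spec(\cO_K)$. The scheme $X_K\sm S$ is called a $K(\pi,1)$ for $p$ if its universal pro-$p$ covering has no higher cohomology with values in $\F_p$. The cohomology of $G_S(K)(p)$ then equals the \'etale cohomology of $X_K\sm S$ (\cite{Sc2}, Proposition~2.1). We are concerned with the tame case $p\notin S$.

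\medskip
Labute \cite{La} showed that $G_S(\Q)(p)$ is mild, and so of cohomological dimension~$2$, if the linking diagram of $S$ is a non-singular circuit. By the main theorem of Schmidt's paper \cite{Sc1} (Theorem~2.1 there), dimension $2$ holds as soon as the diagram contains such a circuit and every other vertex has a directed path to it. Schmidt later obtained the $K(\pi,1)$-property over every number field after enlarging $S$ (\cite{Sc2}, \cite{Sc3}). Over $\Q$, two additional primes suffice if $\#S\ge2$, by Forr\'e--G\"artner \cite{FG} and Feuerpfeil--Hamza--Lim \cite{FHL}. All these results use relations coming from primes in $S$. For $S=\varnothing$, Vogel \cite{Vo} recently verified mildness by computer for a large finite list of imaginary quadratic fields, with $p=3,5,7$.

\medskip
We extend the main theorem of \cite{Sc1} in two ways. First, a vertex of the linking diagram no longer has to be removed from the curve: it may instead be ramified in $K$. To this end we divide $G_S(\Q)(p)$ by $p$-th powers of inertia generators. Such quotients are familiar from Golod--\v Safarevi\v c constructions, cf.\ \cite{HMR}, and are analogous to orbifold fillings of a link complement. They have torsion and are not mild, and we construct a resolution for them directly. Secondly, we show that a tower of this kind can also kill the higher cohomology of sheaves with arbitrary prescribed finite monodromy. This gives access to fields which do not lie in a $p$-extension of $\Q$, for instance to pure cubic fields.

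\section{Statement of results}

For each prime number $r\equiv1\bmod p$ we fix a primitive root modulo $r$. For a prime number $q\ne r$, the \emph{linking number} $\ell_{qr}\in\F_p$ is the index of $q$ modulo $r$, and we put $\ell_{rr}=0$. (The sign in \cite{La}, \cite{Sc1} is opposite, which does not matter.) There is an \emph{arrow} from $q$ to $r$ if $\ell_{qr}\neq0$, that is, if $q$ is not a $p$-th power modulo $r$.

\begin{definition}\label{nonsing}
Let $R$ be a set of prime numbers. A finite set $T\neq\varnothing$ of prime numbers $\equiv1\bmod p$ is \emph{non-singular relative to $R$} if there is a partition $T=O\sqcup E$, with no arrows inside $O$, such that the following holds. Whenever $J\subset O\cap R$ and $J'\subset E\cap R$ have at most one element each, the system
\begin{equation}\label{system}
\ell_{hi}\,u_h=\ell_{ih}\,u_i\qquad(i\in O\sm J,\ h\in E\sm J')
\end{equation}
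in the unknowns $u_q\in\F_p$, $q\in T\sm(J\cup J')$, has only the zero solution.
\end{definition}

By a \emph{base} $(k,B)$ we mean a finite Galois extension $k/\Q$ containing $\mu_p$, together with a finite set $B$ of prime numbers, containing $p$ and those ramified in $k$, such that $\cO_k[1/B]$ is a principal ideal domain. In section~\ref{base} we define when a finite set $T$ of prime numbers is \emph{adapted} to $(k,B)$. This is a condition on $p$-th power residue symbols in $k$, and adapted sets exist for every base.

\begin{theorem}\label{main}
Let $K$ be a number field and $S$ a finite, possibly empty, set of prime numbers different from $p$. Let $R$ be the set of prime numbers $q\equiv1\bmod p$ outside $S$ such that $p$ divides the ramification index of every prime of $K$ above $q$. Suppose that $T\subset S\cup R$ and $B$ have the following properties.
\begin{enumerate}
\item[\rm(i)] One of the following holds:
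\begin{enumerate}
\item[\rm(a)] $K$ lies in a $p$-extension of $\Q$, $T$ is non-singular relative to $R$, and $B=\varnothing$;
\item[\rm(b)] $T$ is adapted to a base $(k,B)$, and $K$ lies in a $p$-extension of $k$.
\end{enumerate}
\item[\rm(ii)] The prime numbers outside $T\cup B$ which lie in $S$ or ramify in $K$ can be numbered $q_1,\dots,q_n$ so that each $q_m$ has an arrow to one prime of $S$, or arrows to two primes of $R$, lying in $T\cup\{q_1,\dots,q_{m-1}\}$.
\end{enumerate}
Then $X_K\sm S$ is a $K(\pi,1)$ for $p$, and
\begin{equation}\label{dim}
\cd G_S(K)(p)=\begin{cases}3&\text{if } S=\varnothing\text{ and }\mu_p\subset K,\\ 2&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

\noindent{\it Remark.} Theorem~2.1 of \cite{Sc1} is contained in case (a) with $K=\Q$ and $R=\varnothing$. Indeed, a non-singular circuit is a cyclically ordered set of an even number of primes, with no arrows between those of odd index, such that $0\neq\prod\ell_{a,a+1}\neq\prod\ell_{a+1,a}$. Let $O$ consist of the primes of odd index. Then \eqref{system} contains the equations $\ell_{a,a+1}u_a=\ell_{a+1,a}u_{a+1}$, which force $u=0$. For (ii), order the other primes by their distance to $T$. For $R=\varnothing$, Definition~\ref{nonsing} is an instance of the cup product criterion in \cite{Sc2}, Theorem~5.5.

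\medskip\noindent{\it Example.} Let $p=3$, $O=\{7,181,673\}$ and $E=\{31,37,43\}$. There are no arrows inside $O$. All arrows between $O$ and $E$ are present, except $43\to7$, $31\to181$ and $37\to673$. After deleting at most one prime on each side, one of these three pairs $(h,i)$ remains. It gives $u_i=0$, and the remaining equations give $u=0$. So the theorem applies to every $3$-extension $K/\Q$ of finite degree and every $S$ such that $S$ and the ramified primes together make up $O\cup E$.

\medskip
Our main application has no hypothesis on linking numbers.

\begin{theorem}\label{density}
Let $F$ be a number field and $S$ a finite, possibly empty, set of prime numbers different from $p$. For all positive integers $n$ outside a set of natural density zero, and for all $a\geq1$, the field $K=F(n^{1/p^a})$ has the property that $X_K\sm S$ is a $K(\pi,1)$ for $p$ and that \eqref{dim} holds.
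\end{theorem}

\begin{corollary}\label{cor}
{\rm(i)} Every number field has infinitely many cyclic extensions $K$ of degree $p$ such that $\Spec(\cO_K)$ is a $K(\pi,1)$ for $p$.

\noindent{\rm(ii)} Every prime number $\ell\equiv1\bmod p$ lies in a finite set $S$ of prime numbers $\equiv 1\bmod p$ such that $\cd G_S(\Q)(p)=2$ and there is no arrow from $\ell$ to $S$.
\end{corollary}

\noindent{\it Remarks.} 1. It is recorded as unknown in \cite{FHL} whether a tame group can have finite cohomological dimension greater than $2$. Theorem~\ref{density} with $F=\Q(\mu_p)$ gives examples for every odd $p$.

\noindent 2. We do not know whether condition (ii) of Theorem~\ref{main} can be omitted altogether, even for $K=\Q$.

\medskip
Cohomology of schemes is \'etale cohomology, with values in $\F_p$ unless other coefficients are shown. We also write $X_\Omega$ for infinite algebraic extensions $\Omega/\Q$, and pass to the limit by \cite{SGA}, VII, 5.8.

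\section{Bounded ramification}\label{bounded}

Let $S$ and $R$ be disjoint finite sets of prime numbers $\equiv1\bmod p$, and put $T=S\cup R$. Let $L=L(S,R)$ be the maximal subextension of $\Q_T(p)/\Q$ in which the primes of $R$ have ramification index at most $p$, and put $G=G(L/\Q)$. By maximality, $L$ has no non-trivial $p$-extension unramified outside $S$.

Let $\chi_r$ be the $\F_p$-valued character of conductor $r$ with $\chi_r(\mathrm{Frob}_q)=\ell_{qr}$. For $q\in T$ choose a prime above $q$, an inertia generator $\tau_q$ with $\chi_q(\tau_q)=1$, and a Frobenius lift $\sigma_q$ with $\chi_q(\sigma_q)=0$. By Koch's presentation of $G_T(\Q)(p)$ (\cite{Ko}, \S11.4), the $\tau_q$ are a minimal system of generators of $G$, with defining relations
\[
\tau_q^q\sigma_q=\sigma_q\tau_q\quad(q\in S),\qquad \tau_q\sigma_q=\sigma_q\tau_q,\quad\tau_q^p=1\quad(q\in R).
\]
Here $\sigma_q$ is written as a pro-$p$ word in the $\tau_r$, and $\sigma_q\equiv\prod_r\tau_r^{\ell_{qr}}$ modulo the Frattini subgroup $\Phi(G)$.

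Let $\Lambda=\F_p[[G]]$, with augmentation ideal $I$, and let $(e_q)$ be the standard basis of $\Lambda^T$. Put
\[
Z_q=(\tau_q-1)^{p-1}\ \ (q\in R),\qquad Z_q=0\ \ (q\in S),\qquad\cN=\bigoplus_{q\in T}\Lambda Z_qe_q .
\]
The kernel of the surjection $\Lambda^T\to I$, $e_q\mapsto\tau_q-1$, is generated by the Fox derivatives of the relations (\cite{NSW}, V, \S6). With $d\tau_q=e_q$ and $d(ab)=da+a\,db$, these are the $Z_qe_q$ and
\[
D_q=\begin{cases}(\tau_q^q-1)\,d\sigma_q-\big(\sigma_q-(1+\tau_q+\dots+\tau_q^{q-1})\big)e_q&(q\in S),\\
(\tau_q-1)\,d\sigma_q-(\sigma_q-1)e_q&(q\in R).\end{cases}
\]
Define $D\colon\Lambda^T\to\Lambda^T$ by $DU=\sum U_qD_q$. Since $Z_qD_q=-(\sigma_q-1)Z_qe_q$, we have $D\cN\subset\cN$.

Let $A=\bigoplus A_m$, where $A_m=I^m/I^{m+1}$. The classes $x_q$ of the $\tau_q-1$ form a basis of $A_1$, and the class of $\sigma_q-1$ is $y_q=\sum_r\ell_{qr}x_r$. Put $z_q=x_q^{p-1}$ for $q\in R$, $z_q=0$ for $q\in S$, and $N=\bigoplus Az_qe_q$. All elements of $A$ and $A^T$ below are homogeneous. We call $c\in A^T$ a \emph{syzygy} if $\sum c_qx_q=0$. As $p$ is odd, $1+\tau_q+\dots+\tau_q^{q-1}\equiv1\bmod I^2$. So in both cases the class of $D_q$ in $A_1^T$ is
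\[
\delta_q=\sum_r\ell_{qr}x_qe_r-y_qe_q .
\]
This is a syzygy, that is, $x_qy_q=y_qx_q$. We put $\partial u=\sum u_q\delta_q$, so that $\partial N\subset N$.

\medskip
For the rest of this section, $T=O\sqcup E$ is non-singular relative to $R$, and $J$ denotes a subset of $O\cap R$ with at most one element. No unit vector solves \eqref{system}. Therefore:
\begin{itemize}
\item[$(*)$] every prime of $T$ has an arrow to a prime of $S$, or arrows to two primes of $R$, on the other side of the partition.
\end{itemize}
We prove the following assertions by a joint induction on $m$.
\begin{itemize}
\item[$(\alpha_m)$] Every syzygy of degree $m$ lies in $\partial A^T+N$.
\item[$(\beta_m)$] For every $J$: if $u\in A_m^T$ and $(\partial u)_i\in Az_i$ for all $i\in O\sm J$, then $u_q\in Az_q$ for all $q\in T\sm J$.
\item[$(\gamma_m)$] For every $J$: a syzygy of degree $m$ supported on $E\cup J$ lies in $N+\sum_{j\in J}A\delta_j$.
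\end{itemize}

\begin{lemma}\label{ideals}
Assume $(\gamma_n)$ for all $n\le m$.
\begin{enumerate}
\item[\rm(a)] The sum $\sum_{h\in E}Az_h$ is direct in degrees $\le m+1$.
\item[\rm(b)] If $i\in O$, $\deg a\le m+1$ and $\ell_{ih}a\in Az_h$ for all $h\in E$, then $a=0$.
\item[\rm(c)] If $q\in R$, $1\le s\le p-1$, $\deg a+s\le m+1$ and $ax_q^s=0$, then $a\in Ax_q^{p-s}$.
\item[\rm(d)] If $i\in O\cap R$, $0\le s\le p-1$, $\deg a\le m$ and $ay_i\in Ax_i^s$, then $a\in Ax_i^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\sum_{h\in E\cap R}a_hz_h=0$, then $\sum a_hx_h^{p-2}e_h$ is a syzygy supported on $E$. It lies in $N$, so each $a_hz_h$ is zero. Assertion (b) follows from (a) and $(*)$.

(c) Let $s=1$, so that $ae_q$ is a syzygy. If $q\in E$, it lies in $N$. If $q\in O$, then $ae_q\equiv v\delta_q\bmod N$ for some $v$. The components in $E$ and (b) give $vx_q=0$. By induction on the degree, $v\in Az_q$, and so $ae_q\in N$. For $s>1$ we obtain $ax_q^{s-1}=bx_q^{p-1}$, and apply induction on $s$ to $a-bx_q^{p-s}$.

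(d) Let $s\geq1$ and $ay_i=bx_i^s$. The syzygy $\sum_h\ell_{ih}ae_h-bx_i^{s-1}e_i$ is congruent to some $v\delta_i$ modulo $N$. The components in $E$ and (b) give $a=vx_i$. The component at $i$ gives $vy_i\in Ax_i^{s-1}$. Now use induction on $s$.
\end{proof}

We shall use (a) in the following form: \emph{the linear forms on $A_m$ which vanish on $A_m\cap Az_h$ for all $h\in E$, with at most one exception $h\in E\cap R$, span the dual of $A_m$.}

\begin{lemma}\label{beta}
If $(\gamma_n)$ holds for all $n\le m$, then $(\beta_m)$ holds.
\end{lemma}

\begin{proof}
Let $u$ be as in $(\beta_m)$ and let $i\in O\sm J$. There are no arrows inside $O$, so
\begin{equation}\label{check}
(\partial u)_i=\sum_{h\in E}\ell_{hi}u_hx_h-u_iy_i=\sum_{h\in E}(\ell_{hi}u_h-\ell_{ih}u_i)x_h\ \in Az_i .
\end{equation}
This gives a syzygy of degree $m$, supported on $E$ if $i\in S$ and on $E\cup\{i\}$ if $i\in R$. By $(\gamma_m)$ there is a $v_i$, with $v_i=0$ for $i\in S$, such that $u_i'=u_i+v_ix_i$ satisfies
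\[
\ell_{hi}u_h\equiv\ell_{ih}u_i'\bmod Az_h\qquad(h\in E).
\]
Each of the linear forms just described turns these congruences into a solution of \eqref{system}, where $J'$ is its set of exceptions. Hence it vanishes on all $u_i'$, and so $u_i'=0$ for $i\in O\sm J$. By $(*)$, every $h\in E$ has an arrow to $O\sm J$. Thus $u_h\in Az_h$. For $i\in O\cap S$ we have $u_i=u_i'=0$. For $i\in(O\cap R)\sm J$, formula \eqref{check} now says $u_iy_i\in Az_i$, and Lemma~\ref{ideals}\,(d) applies.
\end{proof}

\begin{proposition}\label{resolution}
The assertions $(\alpha_m)$, $(\beta_m)$, $(\gamma_m)$ hold for all $m$, and the sequence
\[
0\longrightarrow\Lambda^T/\cN\stackrel{D}{\longrightarrow}\Lambda^T/\cN\longrightarrow\Lambda\longrightarrow\F_p\longrightarrow0
\]
is exact.
\end{proposition}

\begin{proof}
There are no non-zero syzygies of degree $0$. For $m\ge1$, $(\alpha_m)$ and $(\beta_{m-1})$ imply $(\gamma_m)$. In view of Lemma~\ref{beta}, it suffices to prove $(\alpha_m)$, assuming all three assertions in degrees less than $m$.

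We first claim that for $n\le m$ the class in $A_n$ of an element $VZ_q\in I^n$ lies in $Az_q$. We may assume $q\in R$. If $V\in I^t$ with $t+p-1<n$, then the class $v\in A_t$ of $V$ satisfies $vz_q=0$. So $v\in Ax_q$ by Lemma~\ref{ideals}\,(c). Subtracting a left multiple of $\tau_q-1$ from $V$ does not change $VZ_q$, and in this way we increase $t$. When $t+p-1\geq n$ the claim is clear.

Next, for $n\le m-2$ we have the implication
\begin{equation}\label{raise}
U\in(I^n)^T,\quad DU\in\cN+(I^{n+2})^T\quad\Longrightarrow\quad U\in\cN+(I^{n+1})^T .
\end{equation}
Indeed, by the claim the class $u\in A_n^T$ of $U$ satisfies $\partial u\in N$, so $u\in N$ by $(\beta_n)$.

Now let $c$ be a syzygy of degree $m$. Since $I^{m+2}=\sum I^{m+1}(\tau_q-1)$, it has a lift $C\in(I^m)^T$ with $\sum C_q(\tau_q-1)=0$. Write $C=DU+W$ with $W\in\cN$. By repeated use of \eqref{raise} we may assume $U\in(I^{m-1})^T$. Then $W\in(I^m)^T$, and its class lies in $N$ by the claim. This proves $(\alpha_m)$.

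Hence \eqref{raise} holds for all $n$. As $\cN$ is closed, $DU\in\cN$ implies $U\in\cN$. Exactness at the other places was noted above.
\end{proof}

\section{Passage to \'etale cohomology}

For a number field $K$ and a finite set $S$ of prime numbers with $p\notin S$, we use the following facts (\cite{Sc2}, Proposition~3.2, Theorem~3.4, Corollary~3.5). The Euler characteristic of $X_K\sm S$ is the number of archimedean places of $K$. The groups $H^i(X_K\sm S)$ vanish for $i\geq4$, and $H^3(X_K\sm S)\ne0$ exactly when $S=\varnothing$ and $\mu_p\subset K$. If $\mu_p\not\subset K$, then $X_K\sm S$ is a $K(\pi,1)$ for $p$ as soon as $\cd G_S(K)(p)\le2$ and the injection $H^2(G_S(K)(p),\F_p)\to H^2(X_K\sm S)$ is onto.

For an algebraic extension $\Omega/\Q$, let $P(\Omega)$ be the set of prime numbers all of whose prolongations to $\Omega$ have residue degree divisible by $p^\infty$.

\begin{lemma}\label{excision}
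Let $S\subset P(\Omega)\sm\{p\}$ be finite and $i\geq2$. Then $H^i(X_\Omega)\to H^i(X_\Omega\sm S)$ is surjective. It is bijective if all ramification indices above $S$ are divisible by $p^\infty$.
\end{lemma}

\begin{proof}
For a prime $v\nmid p$ of a number field $K$, the local cohomology of $X_K$ at $v$ is $H^1(K_v)/H^1_{nr}(K_v)$ in degree $2$, $H^2(K_v)$ in degree $3$, and zero otherwise. The second group is killed by any extension of degree divisible by $p$, and the first by any extension of ramification index divisible by $p$. Pass to the limit in the excision sequence.
\end{proof}

\begin{lemma}\label{torsion}
Let $L=L(S,R)$ satisfy $H^i(X_L\sm S)=0$ for $i\ge2$. Then every non-trivial element of finite order in $G=G(L/\Q)$ lies in the inertia group of a prime above $R$.
\end{lemma}

\begin{proof}
Let $g$ have finite order. If $\langle g\rangle$ contains a conjugate of some $\tau_q$, $q\in R$, then this conjugate generates $\langle g\rangle$, because it is not in $\Phi(G)$. Otherwise, conjugacy classes being closed, $g$ lies in an open subgroup $U$ containing no such conjugate. The field $K=L^U$ is totally real and $L=K_S(p)$. Thus $X_K\sm S$ is a $K(\pi,1)$ for $p$, so $\cd U\le2$ and $g=1$.
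\end{proof}

\begin{proposition}\label{core}
Let $T=S\sqcup R$ be non-singular relative to $R$, and $L=L(S,R)$. Then $T\subset P(L)$ and $H^i(X_L)=0$ for $i\geq2$.
\end{proposition}

\begin{proof}
Put $U=\Phi(G)$ and $K=L^U$. Then $K$ is totally real and $L=K_S(p)$. For $q\in R$, the module $\Lambda/\Lambda Z_q$ is a successive extension of $p-1$ copies of $\F_p[[G/\langle\tau_q\rangle]]$, and $U$ acts freely on $G/\langle\tau_q\rangle$. Hence Proposition~\ref{resolution} gives a finite free resolution over $\F_p[[U]]$. It shows that $\cd U\le2$ and that $U$ has Euler characteristic $(G:U)=[K:\Q]$. This is also the Euler characteristic of $X_K\sm S$. So the two groups $H^2$ have the same dimension, and $X_K\sm S$ is a $K(\pi,1)$ for $p$. That is, $H^i(X_L\sm S)=0$ for $i\geq1$.

By $(*)$, the class of $\sigma_q$ in $G/\Phi(G)$ is non-zero and is not a multiple of any $\tau_r$, $r\in R$. By Lemma~\ref{torsion}, $\sigma_q$ has infinite order. For $q\in R$ this gives $q\in P(L)$. For $q\in S$, the same lemma shows that $\tau_q$ has infinite order. Then no $\sigma_q^{p^a}$ commutes with $\tau_q$, so none lies in the inertia group, and again $q\in P(L)$. Lemma~\ref{excision} completes the proof.
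\end{proof}

\section{Base change}\label{base}

Fix a base $(k,B)$ and put $\Delta=G(k/\Q)$. For each prime $\fq$ of $k$ not above $B$, choose a generator $\pi_\fq$ of $\fq\,\cO_k[1/B]$. We identify $\mu_p$ with $\F_p$ and write $(a/\fq)\in\F_p$ for the power residue symbol. For a finite set $\Sigma\supset B$, the $\F_p$-valued Galois characters of $k$ unramified outside $\Sigma$ are the Kummer characters of the $\Sigma$-units.

\begin{definition}\label{adapted}
A finite set $T=O\sqcup E$ of prime numbers outside $B$, all completely split in $k$, is \emph{adapted to $(k,B)$} if $\#E\geq3$ and the following hold.
\begin{enumerate}
\item[(A1)] For each $h\in E$, a $B$-unit of $k$ which is a $p$-th power modulo all primes above $E\sm\{h\}$ is a $p$-th power in $k$.
\item[(A2)] For each $i\in O$, every $(B\cup O\sm\{i\})$-unit of $k$ is a $p$-th power modulo all primes above $i$.
\item[(A3)] For each prime $\ii$ above $O$ there are exactly two primes $\fh$ above $E$ with $(\pi_\fh/\ii)\neq0$, and they have different residue characteristics. We say that $\ii$ \emph{joins} them.
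\item[(A4)] Any two primes above $E$ of different residue characteristics are joined by primes above at least two different elements of $O$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{exist}
Adapted sets exist. More precisely, for $\varepsilon>0$ there is a finite list of sets adapted to $(k,B)$ with the following property. For all $n$ outside a set of density less than $\varepsilon$, some set in the list consists of primes dividing $n$ exactly once.
\end{lemma}

\begin{proof}
We choose primes of $k$ of degree one, one after another and above distinct prime numbers outside $B$. Let $k'$ be obtained from $k$ by adjoining the $p$-th roots of all $B$-units. The vector space $G(k'/k)$ has dimension at least $2$. For each element of a basis choose two primes with this Frobenius, and let $E$ be the set of their residue characteristics. Then (A1) holds.

Now run twice through the pairs $\{\fh,\fh'\}$ occurring in (A4). Let $O'$ be the part of $O$ constructed so far. Choose $\ii$ such that all $B$-units, and all $\pi_\fq$ with $\fq\ne\fh,\fh'$ above $E\cup O'$, are $p$-th powers modulo $\ii$, while $\pi_\fh$ and $\pi_{\fh'}$ are not. Add its residue characteristic $i$ to $O'$. Each conjugate of $\ii$ has the same property for the conjugate pair. This gives (A3) and (A4).

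For (A2) it remains to see that $(\pi_\ii/\jj)=0$ for all $\ii$ above $i$ and all $\jj$ above earlier elements of $O$. As $\ii$ splits completely in $k'$, class field theory allows us to change $\pi_\ii$ by a $B$-unit so that it is a local $p$-th power at all primes above $B$. The reciprocity law then gives $(\pi_\ii/\jj)=(\pi_\jj/\ii)=0$.

The number of steps is fixed. By \v Cebotarev's theorem, the prime numbers $q$ available at a given step satisfy $\sum1/q=\infty$. The integers exactly divisible by no element of a finite set of such $q$ have density $\prod(1-q^{-1}+q^{-2})$, which can be made arbitrarily small. The last assertion follows by induction on the steps, since at each step only finitely many earlier choices have to be continued.
\end{proof}

\begin{lemma}\label{adns}
A set $T$ adapted to $(k,B)$ is non-singular relative to $T$.
\end{lemma}

\begin{proof}
There are no arrows inside $O$ by (A2). For $h\in E$, the restriction of $\chi_h$ to $k$ is the Kummer character of a $B$-unit times $\prod_{\fh\mid h}\pi_\fh^{c_\fh}$. All $c_\fh\in\F_p$ are non-zero, since this character ramifies at $\fh$. A complex conjugation $\iota\in\Delta$ fixes $\chi_h$ and inverts $\mu_p$, so $c_{\iota\fh}=-c_\fh$.

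Let $\ii\mid i$ join $\fh\mid h$ and $\fh'\mid h'$. There is a $\kappa\in\F_p^\times$, depending only on $\ii$, with
\[
\ell_{hi}=\kappa\,(\pi_\fh/\ii),\qquad\ell_{ih}=c_\fh\,(\pi_\fh/\ii),
\]
and likewise for $h'$. The other linking numbers between $i$ and $E$ vanish. So the equations \eqref{system} involving $i$ are $\kappa u_h=c_\fh u_i$ and $\kappa u_{h'}=c_{\fh'}u_i$. Delete at most one prime on each side. If $h\neq h'$ remain, then (A4), applied to $\{\fh,\fh'\}$ and $\{\iota\fh,\fh'\}$, gives $c_{\fh'}u_h=c_\fh u_{h'}=-c_\fh u_{h'}$. Thus all remaining $u_h$ vanish, and then so do all remaining $u_i$.
\end{proof}

Let $T$ be adapted to $(k,B)$. We use the notation of section~\ref{bounded} for $L=L(\varnothing,T)$. By Proposition~\ref{resolution}, Lemma~\ref{ideals} holds in all degrees. No prime ramifies in both $k$ and $L$, so $G=G(kL/k)$. Let $\cG$ be the Galois group over $k$ of the maximal $p$-extension of $kL$ unramified outside $B$. It acts on $\Lambda$ by right multiplication, through $G$.

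\begin{proposition}\label{vanishing}
The continuous cohomology group $H^1(\cG,\Lambda)$ is zero.
\end{proposition}

\begin{proof}
For each prime $\fq$ of $k$ above $q\in T$, choose an inertia generator $\tau_\fq\in\cG$ and a Frobenius lift $\sigma_\fq\in\cG$ mapping to $\tau_q$ and $\sigma_q$. They commute, and $\tau_\fq^p=1$.

A homomorphism $\eta\colon\cG\to\F_p$ is the Kummer character of a $(B\cup T)$-unit, and $\eta(\tau_\fq)$ is a fixed non-zero multiple of its valuation at $\fq$. Let $\ii\mid i$ join $\fh\mid h$ and $\fh'\mid h'$. By (A2) and (A3),
\begin{equation}\label{recip}
\eta(\sigma_\ii)=\lambda\,\eta(\tau_\fh)+\lambda'\,\eta(\tau_{\fh'})+\sum_{\ii'\mid i}s_{\ii\ii'}\,\eta(\tau_{\ii'}),
\end{equation}
with coefficients independent of $\eta$, and $\lambda\lambda'\neq0$. We need no information on the $s_{\ii\ii'}$. Inserting the characters $\chi_r$, $r\in E$, we find $y_i=\lambda x_h+\lambda'x_{h'}$.

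Let $\xi\colon\cG\to I^m$ be a continuous cocycle, $\xi(gg')=\xi(g)g'+\xi(g')$, where $m\geq0$. Its reduction $\eta\colon\cG\to A_m$ is a homomorphism, and so satisfies \eqref{recip}. We shall show that $\eta=0$ after subtracting from $\xi$ a coboundary $g\mapsto U(g-1)$ with $U\in I^{m-1}$ (with $U=0$ if $m=0$). Since $\Lambda$ is complete, this proves the proposition.

The two relations between $\tau_\fq$ and $\sigma_\fq$ give $\eta(\tau_\fq)z_q=0$ and $\eta(\tau_\fq)y_q=\eta(\sigma_\fq)x_q$. By Lemma~\ref{ideals}\,(c), used for $s=p-1$ and $s=1$, there are $u_\fq\in A_{m-1}$ with
\begin{equation}\label{local}
\eta(\tau_\fq)=u_\fq x_q,\qquad\eta(\sigma_\fq)\in u_\fq y_q+Az_q .
\end{equation}
Now \eqref{recip} yields
\[
\lambda(u_\fh-u_\ii)x_h+\lambda'(u_{\fh'}-u_\ii)x_{h'}\in Ax_i .
\]
By $(\gamma_{m-1})$ there is a $v$ with $u_\fh-u_\ii\equiv vx_i\bmod Az_h$ and $u_{\fh'}-u_\ii\equiv vx_i\bmod Az_{h'}$. With (A4) we obtain
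\[
u_\fh-u_{\fh'}\in Az_h+Az_{h'}\qquad\text{for all }\fh\mid h,\ \fh'\mid h',\ h\ne h'\text{ in }E.
\]
Write $A_{m-1}=A'\oplus\bigoplus_{t\in E}(A_{m-1}\cap Az_t)$, using Lemma~\ref{ideals}\,(a). All $u_\fh$ have the same component in $A'$. Since $\#E\geq3$, all $u_\fh$ with $\fh\nmid t$ have the same component in $Az_t$. The element $u$ with these components satisfies $u\equiv u_\fh\bmod Az_h$ for all $\fh$. Subtracting the coboundary of a lift $U$ of $u$ replaces each $u_\fq$ by $u_\fq-u$. So we may assume
\[
\eta(\tau_\fh)=0,\qquad\eta(\sigma_\fh)\in Az_h\qquad(\fh\mid h\in E).
\]

Fix $i\in O$. By \eqref{recip} and \eqref{local}, we now have $u_\ii y_i\in\sum_{\ii'}s_{\ii\ii'}u_{\ii'}x_i+Az_i$ for all $\ii\mid i$. If all these $u_\ii$ lie in $Ax_i^s$ with $0\le s\le p-2$, then they lie in $Ax_i^{s+1}$ by Lemma~\ref{ideals}\,(d). Hence they lie in $Az_i$, and $\eta(\tau_\ii)=0$.

Thus $\eta$ is unramified outside $B$. Let $\varphi$ be a linear form on $A_m$ which vanishes on $A_m\cap Az_t$ for all $t\in E\sm\{h\}$. Then $\varphi\circ\eta$ is the Kummer character of a $B$-unit which is a $p$-th power modulo all primes above $E\sm\{h\}$. It is zero by (A1). As $h$ varies, these $\varphi$ span the dual of $A_m$. So $\eta=0$.
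\end{proof}

\begin{proposition}\label{twisted}
Let $T$ be adapted to $(k,B)$, let $L=L(\varnothing,T)$, and let $j\colon X_L\sm B\to X_L$ be the inclusion. Then $B\cup T\subset P(L)$, and
\[
H^i(X_L,j_!M)=0\qquad(i\geq2)
\]
for every finite $\F_p[\Delta]$-module $M$.
\end{proposition}

\begin{proof}
By Lemma~\ref{adns} and Proposition~\ref{core}, $T\subset P(L)$; in particular $G$ is infinite. Let $K$ run through the finite Galois extensions of $k$ in $kL$ which contain $L^{\Phi(G)}$. Then $kL/K$ is unramified. By Artin--Verdier duality (\cite{Mi}, II, Corollary~3.3), the group
\[
H^i(X_L,j_!\F_p[\Delta])=\varinjlim_KH^i(X_K,j_!\F_p)
\]
is dual to $\varprojlim H^{3-i}(X_K\sm B,\mu_p)$, the limit being taken over corestrictions. For $i=3$ this is zero because $G$ is infinite. For $i=2$ it is $H^1(\cG,\Lambda)=0$, by Shapiro's lemma. For $i\geq4$ the groups $H^i(X_L,j_!M)$ vanish for every $M$. As every $M$ is a quotient of a free module, descending induction gives the assertion for $i=3$ and then for $i=2$.

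Let $Y\subset X_L$ be the reduced closed subscheme above $B$. In the exact sequence $H^1(X_L)\to H^1(Y)\to H^2(X_L,j_!\F_p)$ the outer terms vanish. If a prime of $B$ had finite residue degree in $L$, the extension of degree $p$ of its residue field would give a non-zero class in $H^1(Y)$. Hence $B\subset P(L)$.
\end{proof}

\section{Going up}

The following is a version, with coefficients and for branched coverings, of the going up argument in \cite{Sc1}, \S6. Let $k/\Q$ be any finite Galois extension, with group $\Delta$. We call an infinite $p$-extension $L/\Q$ \emph{$k$-acyclic} if there is a finite set $Q\subset P(L)$, containing the primes ramified in $k$, such that $H^i(X_L,j_!M)=0$ for all $i\geq2$ and all finite $\F_p[\Delta]$-modules $M$. Here $j$ is the inclusion of $X_L\sm Q$. The field of Proposition~\ref{core} is $\Q$-acyclic, and that of Proposition~\ref{twisted} is $k$-acyclic.

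\begin{proposition}\label{up}
Let $L$ be $k$-acyclic and let $Q\subset P(L)$ be a finite set containing the primes ramified in $k$. Then $H^i(X_{LK})=0$ for $i\geq2$ and every subfield $K$ of $k_Q(p)$. If $K$ is a $p$-extension of $\Q$, then $LK$ is $k$-acyclic.
\end{proposition}

\begin{proof}
Let $Y\subset X_L$ be the reduced closed subscheme above $Q$, and $j$ the inclusion of its complement. The underlying space of $Y$ is profinite, and its residue fields have absolute Galois groups of order prime to $p$. So sheaves of $\F_p$-modules on $Y$ have no higher cohomology. For every such sheaf $\cF$ on $X_L$ we get
\begin{equation}\label{generic}
H^i(X_L,j_!j^*\cF)\cong H^i(X_L,\cF)\qquad(i\geq2).
\end{equation}
In particular, the set in the definition of $k$-acyclicity may be enlarged inside $P(L)$. Enlarging $Q$ as well, we may assume that the two sets agree.

By passing to the limit we may assume that $K$ is a number field. Let $f\colon X'\to X_L$ be the normalization of $X_L$ in $L\otimes_\Q K$. Then $X_{LK}$ is a component of $X'$. As $f$ is integral, $f_*$ preserves cohomology (\cite{SGA}, VIII, 5.6). Let $V$ be the permutation module over $\F_p$ on the embeddings of $K$. On $X_L\sm Q$, the sheaves $f_*\F_p$ and $f_*f^*j_!M$ are given by the $G(k_Q(p)/\Q)$-modules $V$ and $V\otimes M$. The normal pro-$p$ subgroup $G(k_Q(p)/k)$ acts trivially on their composition factors, so these factors are $\F_p[\Delta]$-modules. Both assertions now follow from \eqref{generic} and the exactness of $j_!$.
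\end{proof}

Taking $K=\Q$ and using Lemma~\ref{excision}, we see that Lemma~\ref{torsion} applies to every $k$-acyclic field $L=L(S,R)$ with $S\subset P(L)$.

\begin{corollary}\label{final}
Let $L$ be $k$-acyclic, $K$ a number field contained in a $p$-extension of $k$, and $S$ a finite set of prime numbers different from $p$. Assume that $L\subset K_S(p)$ and that $P(L)$ contains $S$ and all primes ramified in $kK$. Then $X_K\sm S$ is a $K(\pi,1)$ for $p$, and \eqref{dim} holds.
\end{corollary}

\begin{proof}
Let $Q$ consist of $S$ and the primes ramified in $kK$. Then $\Omega=K_S(p)$ satisfies $L\subset\Omega\subset k_Q(p)$. Proposition~\ref{up} and Lemma~\ref{excision} give $H^i(X_\Omega\sm S)=0$ for $i\geq2$, and for $i=1$ this holds by definition of $\Omega$. This is the $K(\pi,1)$-property. The group $G_S(K)(p)$ is infinite, and its abelianization is finite by class field theory. So it is not free, and \eqref{dim} follows from the description of $H^i(X_K\sm S)$ for $i\geq3$.
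\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{density}}

\begin{proof}[Proof of Theorem~\ref{main}]
In case (a) put $k=\Q$. Let $T_m$ be the set of primes $\equiv1\bmod p$ in $(S\cup R)\cap(T\cup\{q_1,\dots,q_m\})$, and put $L_m=L(T_m\cap S,T_m\cap R)$. We show by induction that $L_m$ is $k$-acyclic and that
\[
B\cup T\cup\{q_1,\dots,q_m\}\subset P(L_m).
\]
For $m=0$ this is Proposition~\ref{core} in case (a). In case (b) it follows from Propositions~\ref{twisted} and~\ref{up}.

Let $m\geq1$. The prime $q_m$ is unramified in $L_{m-1}$, and its Frobenius is congruent to $\prod_{r\in T_{m-1}}\tau_r^{\ell_{q_mr}}$ modulo the Frattini subgroup. By (ii), it is non-trivial and lies in no inertia group above $R$. By Lemma~\ref{torsion} it has infinite order, so $q_m\in P(L_{m-1})$. Now Proposition~\ref{up} shows that $L_m$ is $k$-acyclic.

By Abhyankar's lemma, $L_nK/K$ is unramified above $R$. Hence $L_n\subset K_S(p)$, and Corollary~\ref{final} applies.
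\end{proof}

For Theorem~\ref{density} we use a theorem of Ihara \cite{Ih}: the sum of $\log N\fq/N\fq$ over the primes of a number field which split completely in a given infinite unramified Galois extension is finite. For an adapted set $T$, the field $L(\varnothing,T)$ is an infinite unramified extension of a number field. So $\sum1/q$ converges over the prime numbers which split completely in it.

\begin{proof}[Proof of Theorem~\ref{density}]
Let $\varepsilon>0$. Choose a base $(k,B_1)$ with $F\subset k$ and $S\subset B_1$, and a list $\mathcal L_1$ for it as in Lemma~\ref{exist}. Let $B_2$ be the union of $B_1$ and all sets in $\mathcal L_1$, and choose such a list $\mathcal L_2$ for $(k,B_2)$. Let $\Sigma$ be the set of prime numbers which split completely in $L(\varnothing,T)$ for some $T\in\mathcal L_1\cup\mathcal L_2$. By Ihara's theorem there is a finite set $B_3$, containing $B_2$ and all sets in $\mathcal L_2$, with
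\[
\sum_{q\in\Sigma\sm B_3}\frac1q<\varepsilon .
\]
Finally choose a list $\mathcal L_3$ for $(k,B_3)$.

For all $n$ outside a set of upper density at most $4\varepsilon$, no prime of $\Sigma\sm B_3$ divides $n$, and there are $T_\nu\in\mathcal L_\nu$ $(\nu=1,2,3)$ consisting of primes which divide $n$ exactly once. Fix such an $n$. The sets $T_\nu$ are disjoint, and $T_1\cup T_2\subset B_3$. By Proposition~\ref{twisted} for $T_3$ and Proposition~\ref{up}, the field
\[
L=L(\varnothing,T_1\cup T_2\cup T_3)
\]
is $k$-acyclic, and $B_3\cup T_3\subset P(L)$.

Let $q\notin B_3\cup T_3$ be a prime divisor of $n$. Then $q$ is unramified in $L$, and $q\notin\Sigma$. So its Frobenius acts non-trivially on both $L(\varnothing,T_1)$ and $L(\varnothing,T_2)$. Every inertia group acts trivially on at least one of these two fields. By Lemma~\ref{torsion} the Frobenius has infinite order, that is, $q\in P(L)$.

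The field $K=F(n^{1/p^a})$ lies in the $p$-extension $k(\mu_{p^a},n^{1/p^a})$ of $k$, and we have shown that all primes ramified in $kK$ lie in $P(L)$. Every prime of $K$ above $T_1\cup T_2\cup T_3$ has ramification index $p^a$. So $LK/K$ is unramified, and Corollary~\ref{final} applies. As $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Given a number field $F$, choose a base $(k,B)$ with $F\subset k$ and an adapted set $T$. Let $K_0$ be the cyclic field of degree $p$ belonging to $\sum_{q\in T}\chi_q$. Case (b) of Theorem~\ref{main} applies to $K=FK_0$ and $S=\varnothing$, and condition (ii) is empty. Enlarging $B$ gives infinitely many such $K$.

(ii) Choose a base $(k,B)$ with $\sqrt[p]{\ell}\in k$ and an adapted set $T$. Then $\ell\in B$, and case (b) of Theorem~\ref{main} applies to $K=\Q$ and $S=T\cup\{\ell\}$. The primes of $T$ split completely in $k$, so $\ell$ is a $p$-th power modulo each of them.
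\end{proof}

\begin{thebibliography}{NSW}
\bibitem[FG]{FG} P.~Forr\'e, J.~G\"artner, \emph{A remark on the existence of $K(\pi,1)$'s over the rationals}. Preprint, Heidelberg 2009.
\bibitem[FHL]{FHL} J.~Feuerpfeil, O.~Hamza, D.~Lim, \emph{Tame Galois groups, linking numbers and mildness}. arXiv:2606.01083.
\bibitem[HMR]{HMR} F.~Hajir, C.~Maire, R.~Ramakrishna, \emph{Cutting towers of number fields}. arXiv:1901.04354.
\bibitem[Ih]{Ih} Y.~Ihara, \emph{How many primes decompose completely in an infinite unramified Galois extension of a global field?} J.~Math.\ Soc.\ Japan 35 (1983), 693--709.
\bibitem[Ko]{Ko} H.~Koch, \emph{Galois Theory of $p$-Extensions}. Springer 2002.
\bibitem[La]{La} J.~Labute, \emph{Mild pro-$p$-groups and Galois groups of $p$-extensions of $\Q$}. J.~Reine Angew.\ Math.\ 596 (2006), 155--182.
\bibitem[Mi]{Mi} J.~S.~Milne, \emph{Arithmetic Duality Theorems}. Academic Press 1986.
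\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt, K.~Wingberg, \emph{Cohomology of Number Fields}, 2nd ed. Springer 2008.
\bibitem[Sc1]{Sc1} A.~Schmidt, \emph{Circular sets of prime numbers and $p$-extensions of the rationals}. J.~Reine Angew.\ Math.\ 596 (2006), 115--130.
\bibitem[Sc2]{Sc2} A.~Schmidt, \emph{Rings of integers of type $K(\pi,1)$}. Doc.\ Math.\ 12 (2007), 441--471.
\bibitem[Sc3]{Sc3} A.~Schmidt, \emph{\"Uber Pro-$p$-Fundamentalgruppen markierter arithmetischer Kurven}. J.~Reine Angew.\ Math.\ 640 (2010), 203--235.
\bibitem[SGA]{SGA} M.~Artin, A.~Grothendieck, J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA~4)}. Lecture Notes in Math.\ 269, 270, 305, Springer 1972/73.
\bibitem[Vo]{Vo} D.~Vogel, \emph{Mild $p$-class tower groups of imaginary quadratic fields}. arXiv:2608.17072.
\end{thebibliography}

\end{document}
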